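\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Bp}{B^+_{\mathrm{dR}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sst}{\mathrm{ss}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
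\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Connectedness of $p$-adic period domains via Gauss points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gleason--Louren\c{c}o that the admissible locus in a $\Bp$-Schubert variety is geometrically connected and dense, for any reductive group and any cocharacter. The Ax--Sen--Tate theorem and a Harder--Narasimhan argument take the place of \'etale cohomology and dimension theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $p$-adic period domain is the open part of a flag variety on which a filtered isocrystal gives rise to a $p$-adic local system. The theory goes back to Rapoport--Zink \cite{RZ96}; see also \cite{DOR10, RV14, CFS21}. The complement of a period domain rarely has an explicit description, so even its basic topology is not evident. Hartl conjectured that period domains are connected \cite[Conjecture 6.5]{Har13}. Gleason--Louren\c{c}o \cite{GL22} proved this, together with its analogue for non-minuscule cocharacters. Our aim is to give an elementary proof of their theorem in the same generality.

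Let $G$ be a connected reductive group over $\Q_p$, let $\mu$ be a geometric conjugacy class of cocharacters with reflex field $E$, and let $b$ be an element of the Kottwitz set $B(G)$. We write $\Gr_{G,\mu}\to\Spd\breve E$ for the closed Schubert variety in the $\Bp$-Grassmannian \cite[Lecture 19]{SW20}, and $\Gr^\circ_{G,\mu}$ for its open cell. A geometric point $x$ of $\Gr_{G,\mu}$ defines a modification $\calE_x$ of the $G$-bundle $\calE_b$ on the Fargues--Fontaine curve. The \emph{admissible locus} $\Gr^b_{G,\mu}$ is the open subdiamond on which $\calE_x$ is trivial. For minuscule $\mu$ it is the diamond of the period domain.

\begin{theorem}[Gleason--Louren\c{c}o]\label{mainthm}
Let $b\in B(G,\mu)$. Every geometric fiber of $\Gr^b_{G,\mu}\to\Spd\breve E$ is connected, and is dense in the corresponding fiber of $\Gr_{G,\mu}$.
\end{theorem}

Here is what was done before. Chen \cite{Che14} obtained a version of the theorem for unramified Rapoport--Zink data, using the connected components of affine Deligne--Lusztig varieties. The case of basic $b$ is attributed in \cite{GL22} to unpublished work of Hansen--Weinstein. The general case is an input to the computation of those connected components by Gleason--Lim--Xu \cite{GLX22}.

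The proof in \cite{GL22}, the only one we know of in general, bounds the $\ell$-cohomological dimension of the non-admissible locus and applies a connectedness criterion of Hansen. It reduces to quasi-split groups and argues by induction over Levi subgroups. Along the way it uses the six functors for Artin v-stacks, the smoothness of the charts of $\Bun_G$ from \cite{FS21}, and Hamann's theorem that $\Bun_P\to\Bun_M$ is smooth. The proof below uses none of these, and treats all triples $(G,b,\mu)$ in the same way. About the admissible locus it assumes only three standard facts, listed at the start of \S\ref{sec-connected}. One of them is the classical fact that this locus is non-empty, which is also recalled in the introduction of \cite{GL22}.

The argument runs as follows. Join an admissible point $x_0$ to any other point $x_1$ of the open cell by a family $x_s$ that is polynomial in a parameter $s\in\Bp$. We claim that $x_s$ is admissible when the first few $t$-adic digits of $s$ are independent Gauss variables. If not, the adjoint bundle at $x_s$ has a canonical subbundle of positive degree. Being canonical, it is Galois invariant. Its degree, as a function of $s$, is then governed by the valuation of a polynomial with invariant coefficients, and the Ax--Sen--Tate theorem shows that such a valuation is smallest at a Gauss variable. Applying this to one digit at a time, we find a subbundle of positive degree at $x_0$, which is absurd. Finally, Gauss points of varying center and radius form a connected set, and this set accumulates at both $s=0$ and $s=1$. Density and connectedness follow together.

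In \S\ref{sec-degrees} we prove the claim about Gauss variables, which concerns only vector bundles. In \S\ref{sec-connected} we deduce Theorem \ref{mainthm}.

\subsection{Sources of the ideas}
Galois invariance of the Harder--Narasimhan filtration is the mechanism in the proof by Fargues--Fontaine that weakly admissible implies admissible \cite[Chapitre 10]{FF18}. Lemma \ref{lemma-tate} is Tate's normalized trace argument \cite{Tat67} in a Kummer tower, compare \cite{Hyo86}. Lemma \ref{lemma-invariant} is a form of the known principle that Galois invariants of $\BdR$ are horizontal, compare \cite{Bri06}. Paths of Gauss norms are due to Berkovich \cite{Ber90}. For basic $b$ and minuscule $\mu$, Shen--Zhao \cite{SZ25} showed that the Gauss points coming from the Bruhat--Tits building are admissible; they deduce this from the dimension formula for Newton strata. Lemma \ref{lemma-cell} is well known, and we include the usual proof, compare \cite[\S 2.1]{Zhu17}.

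\section{Bounding degrees of subbundles}\label{sec-degrees}

Let $C$ be a complete algebraically closed non-Archimedean extension of $\Q_p$. Fix $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in C^\flat$ with $\zeta_p\neq1$, and put $t=\log[\varepsilon]$. For every perfectoid $C$-algebra $A$, the element $t$ generates the kernel of $\theta\colon\Bp(A)\to A$. Over a field, $v$ denotes the $t$-adic valuation on $\BdR$. For a vector or a polynomial, $v$ is the least valuation of a coefficient.

\subsection{Gauss variables}\label{sec-gauss}
Fix an integer $n\geq 1$ and a real number $r>0$. Give the ring $R=C[z_0^{1/p^\infty},\dots,z_{n-1}^{1/p^\infty}]$ the multiplicative norm
\[
\Big|\sum_I a_Iz^I\Big|=\max_I|a_I|\,r^{|I|},
\]
where $|I|$ is the total degree. Let $\Omega=\Omega(C,n,r)$ be a completed algebraic closure of the completed fraction field of $R$. In this section $\Bp$ and $\BdR$ stand for $\Bp(\Omega)$ and $\BdR(\Omega)$. The given roots of $z_k$ define an element $z_k^\flat\in\Omega^\flat$, and $[z_k^\flat]\in\Bp$ lifts $z_k$.

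For $0\leq k<n$, let $R_k\subset R$ be spanned by the monomials in which $z_k$ has an integral exponent. Let $K_k\subset\Omega$ be the closure of the fraction field of $R_k$. Then $\Omega$ is a completed algebraic closure of $K_k$, so $\Gamma_k=\Gal(\overline{K}_k/K_k)$ acts on $\Omega$ and on $\BdR$. It fixes $\BdR(C)$, the element $z_k$, and $[z_j^\flat]$ for $j\neq k$. Define $c\colon\Gamma_k\to\Z_p$ by $\gamma(z_k^\flat)=\varepsilon^{c(\gamma)}z_k^\flat$. Then
\begin{equation}\label{eq-kummer}
\gamma([z_k^\flat])\equiv(1+c(\gamma)t)\,[z_k^\flat]\pmod{t^2}.
\end{equation}

\begin{lemma}\label{lemma-tate}
There is no $y\in\Omega$ such that $\gamma(y)-y=c(\gamma)$ for all $\gamma\in\Gamma_k$.
\end{lemma}

\begin{proof}
Let $i$ run over $\Z[1/p]\cap[0,1)$. For finite sums with $f_i\in K_k$ we have $|\sum f_iz_k^i|=\max|f_iz_k^i|$. Indeed, this is clear for $f_i\in R_k$, and follows in general by clearing denominators and by continuity. So the $z_k^i$ form an orthogonal basis of $L=K_k(z_k^{1/p^\infty})$ over $K_k$. In particular $L\neq K_k$, so $c\neq0$. Moreover, the coefficient of $z_k^0$ extends to a continuous $\Gamma_k$-invariant $K_k$-linear form $\pi\colon\widehat L\to K_k$ with $\pi(1)=1$.

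An element $y$ as in the statement is fixed by $\ker c=\Gal(\overline K_k/L)$. By the Ax--Sen--Tate theorem \cite{Ax70}, the fixed field of this group in $\Omega$ is $\widehat L$. Hence $c(\gamma)=\pi(\gamma(y)-y)=0$ for all $\gamma$, a contradiction.
\end{proof}

Let $P$ be a non-zero polynomial in one variable with coefficients in $\BdR^M$. Reducing $t^{-v(P)}P$ modulo $t$, we see that for $u\in\Bp$
\begin{equation}\label{eq-generic}
v(P(u))\geq v(P),\quad\text{with equality if $\theta(u)$ avoids a finite subset of $\Omega$.}
\end{equation}
For invariant $P$, the value $z_k$ is never exceptional.

\begin{lemma}\label{lemma-invariant}
If the coefficients of $P$ are fixed by $\Gamma_k$, then $v(P(u))=v(P)$ for all $u\in\Bp$ with $\theta(u)=z_k$.
\end{lemma}

\begin{proof}
Passing to a coordinate and dividing by a power of $t$, we may assume that $M=1$ and $v(P)=0$. We must show that $z_k$ is not a root of the non-zero polynomial $\bar P=\theta(P)$. Suppose that it is. After replacing $P$ by one of its derivatives, we may assume that it is a simple root. Write $P([z_k^\flat])=ty$ with $y\in\Bp$. Applying $\gamma\in\Gamma_k$ and using \eqref{eq-kummer} and Taylor's formula, we get
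\[
\gamma(\theta(y))-\theta(y)=c(\gamma)\,z_k\bar P'(z_k).
\]
The element $z_k\bar P'(z_k)$ is non-zero and fixed by $\Gamma_k$. Dividing by it contradicts Lemma \ref{lemma-tate}.
\end{proof}

\subsection{Degrees in polynomial families}\label{sec-families}
Let $X_\Omega$ be the schematic Fargues--Fontaine curve of $\Omega^\flat$. We use the following facts from \cite{FF18}. It is a Dedekind scheme, functorial in $\Omega$, with a closed point $\infty$ whose completed local ring is $\Bp$. Its function field $\calK$ is thus a subfield of $\BdR$, compatibly with the actions of the $\Gamma_k$. The degree of a line bundle is the sum of the orders of any non-zero rational section. The degrees of the subbundles of a given vector bundle are bounded above. A vector bundle of degree $0$ is trivial if and only if it is semistable, that is, has no subbundle of positive degree.

Let $g\in\GL_N(\BdR(C)[s])$ satisfy $g(0)=1$. Choose $e\geq1$ such that $t^eg$ and $t^eg^{-1}$ have entries in $\Bp(C)[s]$. From now on we take $n=2e$ in the definition of $\Omega$.

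For $s\in\Bp$, let $\calV_s$ be the vector bundle on $X_\Omega$ that equals $\calO^N$ away from $\infty$ and has completed stalk $g(s)(\Bp)^N$ at $\infty$. It has degree $0$, because $\det g$ is a unit of $\BdR(C)[s]$ and hence equals $1$. Furthermore,
\begin{equation}\label{eq-level}
\calV_s=\calV_{s'}\quad\text{if } s\equiv s'\pmod{t^n}.
\end{equation}
Indeed, $g(s)^{-1}g(s')=1+g(s)^{-1}(g(s')-g(s))$ then has entries in $\Bp$, and by symmetry so does its inverse.

A subspace $W\subset\calK^N$ is the generic fiber of a unique subbundle of $\calV_s$, whose degree we denote by $\deg_sW$. Let $\omega\in\bigwedge^{\dim W}\calK^N$ generate $\det W$. It is a rational section of the determinant of this subbundle, and only its order at $\infty$ depends on $s$. Therefore
\begin{equation}\label{eq-degree}
\deg_sW=\deg_0W-v(\omega)+v\big(g(s)^{-1}\omega\big).
\end{equation}
By a \emph{ball} we mean a coset $\bbD=\sigma+t^k\Bp$ with $\sigma\in\Bp$ and $k\geq0$. We put
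\[
\deg_\bbD W=\min_{s\in\bbD}\,\deg_sW,\qquad m(\bbD)=\max_W\,\deg_\bbD W.
\]

\begin{lemma}\label{lemma-canonical}
The minimum and the maximum exist. Among the subspaces $W$ with $\deg_\bbD W=m(\bbD)$, there is one that contains all the others.
\end{lemma}

\begin{proof}
Apply \eqref{eq-generic} to $P(u)=g(\sigma+t^ku)^{-1}\omega$. By \eqref{eq-degree} the minimum exists, and for finitely many subspaces it is attained at a common $s\in\bbD$. The maximum exists because $\deg_\bbD\leq\deg_\sigma$ is integer valued and bounded above. Saturating a subsheaf does not lower its degree, so for every $s$
\[
\deg_s(W+W')+\deg_s(W\cap W')\geq\deg_sW+\deg_sW'.
\]
Choosing an $s$ that attains the minimum for all four subspaces, we get the same inequality for $\deg_\bbD$. Hence, if $W$ and $W'$ attain $m(\bbD)$, so does $W+W'$.
\end{proof}

\subsection{Semistability at Gauss points}

\begin{proposition}\label{prop-gauss}
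Let $a\in\Bp(C)$ and $\tau=a+\sum_{j<n}[z_j^\flat]t^j$. Then $\calV_\tau$ is semistable.
\end{proposition}

\begin{proof}
For $0\leq k\leq n$, put $\tau_k=a+\sum_{j<k}[z_j^\flat]t^j$ and $\bbD_k=\tau_k+t^k\Bp$. We have $m(\bbD_0)\leq0$, because $0\in\bbD_0$ and $\calV_0=\calO^N$. By \eqref{eq-level}, we have $\deg_{\bbD_n}=\deg_\tau$. So it suffices to prove that $m(\bbD_{k+1})\leq m(\bbD_k)$ for $k<n$.

Let $W$ be the largest subspace that attains $m(\bbD_{k+1})$. The group $\Gamma_k$ fixes $\tau_k$, $t$ and $z_k$, so it preserves the ball
\[
\bbD_{k+1}=\{\tau_k+t^ku\mid u\in\Bp,\ \theta(u)=z_k\}.
\]
It also fixes the coefficients of $g$, so $\deg_{\gamma s}\gamma W'=\deg_sW'$ for all $\gamma\in\Gamma_k$, all $s$ and all $W'$. It follows that $W$ is stable under $\Gamma_k$. Scale the generator $\omega$ of $\det W$ so that one of its coordinates is $1$. Then $\Gamma_k$ fixes $\omega$, and hence fixes the coefficients of $P(u)=g(\tau_k+t^ku)^{-1}\omega$.

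By Lemma \ref{lemma-invariant}, the function $v(P(u))$ on $\Bp$ is minimal whenever $\theta(u)=z_k$. By \eqref{eq-degree}, this says that the minimum of $\deg_sW$ over $\bbD_k$ is attained on $\bbD_{k+1}$. Thus
\[
m(\bbD_{k+1})=\deg_{\bbD_{k+1}}W=\deg_{\bbD_k}W\leq m(\bbD_k).\qedhere
\]
\end{proof}

\section{The admissible locus is connected}\label{sec-connected}

We return to $G$, $\mu$ and $b\in B(G)$, and fix a representative of $b$. Let $C$ be a complete algebraically closed extension of $\breve E$. By a \emph{$C$-point} we mean a point with values in $(C,\calO_C)$. The $C$-points of the $\Bp$-Grassmannian form the set $G(\BdR(C))/G(\Bp(C))$. The group $G$ splits over $\Bp(C)$. We choose a split maximal torus $T$, a set of positive roots, and root homomorphisms $u_\alpha$. For dominant $\lambda$, the $C$-points of the cell $\Gr^\circ_{G,\lambda}$ form the $G(\Bp(C))$-orbit of $t^{-\lambda}=\lambda(t)^{-1}$; our signs are those of \cite{Vie21}. A map to the Grassmannian factors through $\Gr_{G,\mu}$ if and only if its geometric points lie in cells with $\lambda\leq\mu$.

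For $x=hG(\Bp(C))$, the adjoint bundle $\ad\calE_x$ is the modification of $\ad\calE_b$ at $\infty$ with completed stalk
\[
\Lambda_x=\Ad(h)\big(\Lie G\otimes\Bp(C)\big).
\]
It has degree $0$, as $\det\Ad=1$. We use three standard facts.

\begin{enumerate}
\item[(F1)] There is an open subdiamond $\Gr^\sst_{G,\mu}\subset\Gr_{G,\mu}$ whose $(C,C^+)$-points are those $x$ for which $\ad\calE_x$ is semistable on $X_C$. This condition does not involve $C^+$. See \cite[Theorem 7.4.5]{KL15}.

\item[(F2)] If $b\in B(G,\mu)$, then $\Gr^\sst_{G,\mu}=\Gr^b_{G,\mu}$. Indeed, every $\calE_x$ then has Kottwitz invariant $\kappa_G(b)-\mu^\natural=0$, see \cite[Lemma 3.5.5]{CS17} and \cite[\S 3.1]{Vie21}. A $G$-bundle with Kottwitz invariant $0$ is trivial if and only if its adjoint bundle is semistable \cite{Far20}.

\item[(F3)] If $b\in B(G,\mu)$, then $\Gr^\sst_{G,\mu}\neq\emptyset$. Indeed, there is a weakly admissible filtration of type $\mu$ over a finite extension of $\breve E$, by \cite[Theorem 9.5.10]{DOR10} or \cite[Proposition 3.1]{RV14}. The modification it defines is semistable \cite[Chapitre 10]{FF18}.
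\end{enumerate}

By (F2) and (F3), Theorem \ref{mainthm} is a special case of the following.

\begin{theorem}\label{thm-semistable}
Let $b\in B(G)$ be such that $\Gr^\sst_{G,\mu}\neq\emptyset$. Let $Y$ be the topological space of a geometric fiber of $\Gr_{G,\mu}\to\Spd\breve E$, and let $U\subset Y$ be the preimage of $\Gr^\sst_{G,\mu}$. Then $U$ is connected and dense in $Y$.
\end{theorem}

\begin{proof}
The set $U$ is open and non-empty, and the open cell $Y^\circ\subset Y$ is dense by Lemma \ref{lemma-cell} below. Every point of $Y$ is a specialization of a rank one point. So we may choose a rank one point $x_0\in U\cap Y^\circ$. Let $U_0$ be its connected component in $U$. We will show that the closure of $U_0$ in $Y$ contains every rank one point $x_1\in Y^\circ$. It then equals $Y$, and the theorem follows from $U_0\subset U\subset\overline{U_0}$.

\smallskip
\emph{A polynomial family.}
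Represent $x_0$ and $x_1$ by $C$-points, over a common extension $C$ of the field of the geometric fiber. Since $\Bp(C)$ is local, $G(\Bp(C))$ is generated by $T(\Bp(C))$ and the root groups. (This holds over the residue field, and an element that reduces to $1$ lies in the big cell.) The torus normalizes the root groups and fixes the point $t^{-\mu}$. So the group generated by the root groups is transitive on the $C$-points of the open cell, and $x_1=\prod_iu_{\alpha_i}(c_i)\,x_0$ for some $c_i\in\Bp(C)$. Put
\[
h(s)=\prod_iu_{\alpha_i}(c_is)\in G(\Bp(C)[s]).
\]
Then $h(0)=1$ and $h(1)x_0=x_1$.

The bundle $\ad\calE_{x_0}$ is semistable of degree $0$, hence trivial. A trivialization gives a basis of $\Lambda_{x_0}$. Let $g\in\GL_N(\BdR(C)[s])$ be the matrix of $\Ad h(s)$ in this basis. Since $\Lambda_{h(s)x_0}=\Ad(h(s))\Lambda_{x_0}$, the bundle $\ad\calE_{h(s)x_0}$ is the bundle $\calV_s$ attached to $g$. Choose $n$ for $g$ as in \S\ref{sec-families}. The same $n$ works over every extension of $C$.

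Consider the perfectoid algebra and the element
\[
A=C\langle w^{1/p^\infty},z_0^{1/p^\infty},\dots,z_{n-1}^{1/p^\infty}\rangle,\qquad
\tau=[w^\flat]+\sum_{j<n}[z_j^\flat]t^j\in\Bp(A).
\]
The point $h(\tau)x_0$ defines a continuous map $f\colon S=|\Spa(A,A^\circ)|\to Y$.

\smallskip
\emph{A connected set of Gauss points.}
Let $D$ be the Berkovich spectrum of $C\langle w^{1/p^\infty}\rangle$. It is connected, being an inverse limit of closed Berkovich discs, which are compact and connected. Define a map to the Berkovich spectrum of $A$ by
\[
\eta\colon D\times[0,1]\to\calM(A),\qquad
\Big|\sum_Ia_Iz^I\Big|_{\eta(y,r)}=\max_I|a_I(y)|\,r^{|I|},
\]
where $a_I\in C\langle w^{1/p^\infty}\rangle$ and $0^0=1$. It is continuous: the right side is continuous for finite sums, and in general it is a uniform limit of such functions. Hence $Z_0=\eta(D\times(0,1])$ is connected.

Let $q\colon S\to\calM(A)$ be the continuous surjection that sends a point to its rank one generization \cite[\S 2.4]{KL15}. It is closed, because $S$ is quasi-compact and $\calM(A)$ is Hausdorff. Each fiber consists of a rank one point and its specializations, so it is connected. It follows that $Z=q^{-1}(Z_0)$ is connected.

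We claim that $f(Z)\subset U$. By (F1), it suffices to check this at the rank one points $\eta(y,r)$ with $r>0$. Let $C_y$ be a completed algebraic closure of the completed residue field of $y$. The point $\eta(y,r)$ is induced by the natural map $A\to\Omega(C_y,n,r)$. This map sends $\tau$ to $a+\sum_{j<n}[z_j^\flat]t^j$, where $a\in\Bp(C_y)$ is the image of $[w^\flat]$. So the claim is Proposition \ref{prop-gauss}, applied over $C_y$.

\smallskip
\emph{The end points.}
For $i\in\{0,1\}$, let $s_i\in S$ be the $C$-point at which $w^{1/p^m}=i$ and $z_j^{1/p^m}=0$ for all $j$ and $m$. At this point $\tau=i$, so $f(s_i)=x_i$. The point $q(s_i)$ has the form $\eta(y,0)$, so it lies in $\overline{Z_0}$, which equals $q(\overline Z)$ because $q$ is closed. Since the residue field of $s_i$ is $C$ and $\calO_C\subset A^\circ$, the point $s_i$ is alone in its fiber. Hence $s_i\in\overline Z$.

Thus $f(Z)$ is a connected subset of $U$ whose closure contains $x_0$ and $x_1$. The set $f(Z)\cup\{x_0\}\subset U$ is then connected, so $f(Z)\subset U_0$. Therefore $x_1\in\overline{U_0}$.
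\end{proof}

The remaining lemma is vacuous when $\mu$ is minuscule.

\begin{lemma}\label{lemma-cell}
In every geometric fiber, $\Gr^\circ_{G,\mu}$ is dense in $\Gr_{G,\mu}$.
\end{lemma}

\begin{proof}
Let $\lambda<\mu$ be dominant. By \cite[Corollary 2.7]{Ste98}, there is a positive root $\alpha$ such that $\lambda'=\lambda+\alpha^\vee$ is dominant and $\lambda'\leq\mu$. By descending induction on $\lambda$, it suffices to show that every $C$-point $ht^{-\lambda}$, with $h\in G(\Bp(C))$, lies in the closure of the cell of $\lambda'$.

Put $m=\langle\alpha,\lambda\rangle+1$ and $y=[w^\flat]t^{-m}$. The element $ht^{-\lambda}u_{-\alpha}(y)$ defines a map from the perfectoid disc $\Spa C\langle w^{1/p^\infty}\rangle$ to the Grassmannian, which sends the origin to $ht^{-\lambda}$. The origin is not an open point, so it suffices to show that all other points map to the cell of $\lambda'$. At such a point, $[w^\flat]$ is a unit of $\Bp$ and $y^{-1}\in\Bp$. The identity
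\[
\begin{pmatrix}1&0\\y&1\end{pmatrix}=
\begin{pmatrix}1&y^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}y^{-1}&0\\0&y\end{pmatrix}
\begin{pmatrix}0&-1\\1&y^{-1}\end{pmatrix}
\]
in the $\mathrm{SL}_2$ attached to $\alpha$ gives
\[
t^{-\lambda}u_{-\alpha}(y)\in u_\alpha\big(t/[w^\flat]\big)\,t^{-(\lambda-m\alpha^\vee)}\,G(\Bp).
\]
Here $u_\alpha(t/[w^\flat])\in G(\Bp)$, and $\lambda-m\alpha^\vee$ is the image of $\lambda'$ under the reflection in $\alpha$. So the point lies in the cell of $\lambda'$.
\end{proof}

\end{document}
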